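\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd,enumitem}

\title{Coherence for normed symmetric monoidal categories via framed operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\SM}{\mathcal{SM}_{\mathcal{T}}}
\newcommand{\End}{\mathbf{End}}
\newcommand{\Fun}{\mathbf{Fun}}
\newcommand{\Alg}{\textnormal{-}\mathbf{AlgLax}}
\newcommand{\btn}{{\textstyle\bigotimes}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ups}{\upsilon}
\newcommand{\vd}{\partial}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm1}{Theorem \protect{\ref{thm:coh}}}
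\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}

\begin{document}

\begin{abstract}
We give a short proof of Rubin's coherence theorem, which identifies normed symmetric monoidal categories with the algebras over a codiscrete operad. The operations that come with an isomorphism to a tensor word form an operad, and a norm together with its untwistor is a fixed point in this operad. The required action then comes from the universal property of a free operad. As in the original proof, the one coherence result that we assume is Mac Lane's classical theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A symmetric monoidal category is specified by a handful of functors, isomorphisms, and axioms, but one uses it as though it had a product of every arity, well defined up to a preferred isomorphism. Mac Lane's coherence theorem \cite{MacLane} justifies this practice. In operadic language, it extends the given data to an action of an operad in which any two operations of the same arity are uniquely isomorphic. See May \cite{MayPerm} for the permutative case and Gould \cite[\S4]{Gould} for the general one.

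When a finite group $G$ acts, one can also ask for norms, which are products indexed by finite $H$-sets for subgroups $H\subset G$. Blumberg and Hill's $N_\infty$ operads \cite{BH} parametrize such structure on spaces, and Rubin's \emph{normed symmetric monoidal categories} (NSMCs) \cite{Rubin} are a categorical counterpart. Given a family $\cT$ of indexing sets, a $\cT$-NSMC has a norm for each member of $\cT$, and each norm comes with an \emph{untwistor}, a nonequivariant isomorphism to an ordinary tensor product. Marc \cite{Marc} has used these categories to describe $N_\infty$ algebras as higher Mackey functors.

The link between NSMCs and $N_\infty$ spaces is the following result \cite[Theorem 5.6]{Rubin}. Here $\SM$ is the operad whose objects are freely generated by a unit, a product, and the norms in $\cT$, and which has exactly one morphism between any two objects of the same arity.

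\begin{thm1}[Rubin]
Evaluation on generators is an isomorphism from the $2$-category of $\SM$-algebras and lax morphisms to the $2$-category of $\cT$-NSMCs and lax $\cT$-normed functors. It restricts to isomorphisms for strong and for strict morphisms.
\end{thm1}

The hard part is to construct an $\SM$-action on a given NSMC. The only earlier proof that we know is Rubin's \cite[\S6]{Rubin}, which proceeds by rewriting. He describes the free operad by terms and coset representatives, forms a graph of elementary moves, and commutes untwistors past the other moves. He then compares directed paths using Mac Lane's theorem, passes to arbitrary paths, and finally checks move by move that the result respects the group actions and operadic composition.

In this paper, we replace all of these steps with one construction. Call an operation on a symmetric monoidal $G$-category $\sC$ \emph{framed} if it comes with an isomorphism to a tensor word, and identify two framings if they differ by one of Mac Lane's canonical isomorphisms. Framed operations form an operad $K$ in $G$-sets. Any two of the same arity can be compared through their framings, so the codiscrete operad $\til K$ acts on $\sC$. The axiom on an untwistor says precisely that it makes its norm into a fixed point of $K$. Freeness therefore gives operad maps
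\[
\SM\longrightarrow\til K\longrightarrow\End(\sC),
\]
and their composite is the action. We never need to know what the terms involving norms look like.

Several ingredients have precedents. Comparing operations through a standard product is the familiar transport of structure, and a contractible system of tensor words is a clique in the sense of Joyal and Street \cite{JS}. Leinster \cite[\S3.2]{Leinster} and Gould \cite{Gould} prove nonequivariant results on changing generators by sending each new generator to a word in the old ones. That cannot be done equivariantly here, because a tensor word is not fixed by any nontrivial permutation. The operad $K$ supplies the missing fixed points. The descent step in Lemma \ref{lem:framed} is an instance of \cite[Proposition 7.6]{Rubin}, and our treatment of morphisms is a condensed version of Rubin's, including his operad of comparison maps \cite[Definition 4.5]{Rubin}. We prove these steps here, and take only definitions from \cite{Rubin}.

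\subsection*{Organization} We recall the two $2$-categories being compared in \S\ref{sec:NSMC} and \S\ref{sec:alg}. In \S\ref{sec:coh}, we state Mac Lane's theorem and then Rubin's. The proof occupies \S\ref{sec:proof}.

\subsection*{Conventions} We fix a finite group $G$. Categories are small and group actions are strict. Operads are symmetric, with composition $\gamma$ and unit $\id$. Maps and suboperads of operads in $G$-sets or $G$-categories are understood to respect the $G$-action. We write $\circ$ for composition of morphisms and vertical composition of natural transformations, and we often omit the objects at which a component is taken.

\section{$2$-categories of NSMCs}\label{sec:NSMC}

\subsection{Operations on $G$-categories} Let $\sC$ and $\sD$ be $G$-categories. The category $\Fun(\sC^n,\sD)$ of all functors and natural transformations has commuting actions of $G$ and $\Sigma_n$, given on both by
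\[
(g\cdot f\cdot\sigma)(c_1,\dots,c_n)=gf(g^{-1}c_{\sigma^{-1}1},\dots,g^{-1}c_{\sigma^{-1}n}).
\]
Its $G$-fixed objects and morphisms are the $G$-functors and $G$-natural transformations. Here and in any operad, $(g,\sigma)\in G\times\Sigma_n$ acts on the left by $f\mapsto g\cdot f\cdot\sigma^{-1}$.

A \emph{set of exponents} is a family $\cT=(T_i)_{i\in I}$, where $T_i$ is a finite, linearly ordered set with an action of a subgroup $H_i\subset G$. We fix one from now on. Put $n_i=\abs{T_i}$, let $\sigma_i:H_i\to\Sigma_{n_i}$ describe the action, and let $\Gamma_i\subset G\times\Sigma_{n_i}$ be the graph of $\sigma_i$. Thus $f$ is $\Gamma_i$-fixed if and only if
\[
h\cdot f=f\cdot\sigma_i(h)\qquad\text{for all }h\in H_i.
\]
In the terminology of \cite[\S2]{Rubin}, the $\Gamma_i$-fixed objects and morphisms of $\Fun(\sC^{n_i},\sD)$ are the $H_i$-functors $\sC^{\times T_i}\to\sD$ and the $H_i$-natural transformations between them.

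\subsection{Normed structures} A \emph{symmetric monoidal $G$-category} is a $G$-category with a symmetric monoidal structure $(\otimes,e,\alpha,\lambda,\rho,\beta)$, all six of whose constituents are $G$-fixed. Put $\btn_0=e$, $\btn_1=\id$, and $\btn_{n+1}=\btn_n\otimes\id$ for $n\geq1$.

\begin{defn}
A \emph{$\cT$-NSMC} is a symmetric monoidal $G$-category $\sC$ equipped, for each $i\in I$, with a $\Gamma_i$-fixed functor $\btn_{T_i}:\sC^{n_i}\to\sC$ and a natural isomorphism $\ups_i:\btn_{T_i}\Rightarrow\btn_{n_i}$ such that
\begin{equation}\label{eq:twist}
h\cdot\ups_i=\kappa\circ(\ups_i\cdot\sigma_i(h))\qquad\text{for all }h\in H_i.
\end{equation}
Here $\kappa:\btn_{n_i}\cdot\sigma_i(h)\Rightarrow\btn_{n_i}$ is the canonical isomorphism that reorders the factors.
\end{defn}

The component of \eqref{eq:twist} at $(hc_1,\dots,hc_{n_i})$ is Rubin's twisted equivariance diagram.

\begin{defn}
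A \emph{lax $\cT$-normed functor} is a $G$-functor $F:\sC\to\sD$ between $\cT$-NSMCs, with a natural transformation
\[
F_s:s^{\sD}(Fc_1,\dots,Fc_n)\to Fs^{\sC}(c_1,\dots,c_n)
\]
for each of the operations $s=e,\otimes,\btn_{T_i}$. We require that $F_e$ and $F_\otimes$ be $G$-fixed, that $F_{\btn_{T_i}}$ be $\Gamma_i$-fixed, and that
\begin{equation}\label{eq:lax}
\begin{aligned}
F\alpha\circ F_\otimes\circ(F_\otimes\otimes\id)&=F_\otimes\circ(\id\otimes F_\otimes)\circ\alpha,\\
F\lambda\circ F_\otimes\circ(F_e\otimes\id)&=\lambda,\\
F\rho\circ F_\otimes\circ(\id\otimes F_e)&=\rho,\\
F\beta\circ F_\otimes&=F_\otimes\circ\beta,\\
F\ups_i\circ F_{\btn_{T_i}}&=F_{\btn_{n_i}}\circ\ups_i\qquad(i\in I).
\end{aligned}
\end{equation}
In the last line, $F_{\btn_0}=F_e$, $F_{\btn_1}=\id$, and $F_{\btn_{n+1}}=F_\otimes\circ(F_{\btn_n}\otimes\id)$ for $n\geq1$. The functor is \emph{strong} if every $F_s$ is invertible, and \emph{strict} if every $F_s$ is an identity.

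A \emph{$\cT$-transformation} $F\Rightarrow F'$ is a $G$-natural transformation $\omega$ such that
\[
\omega\circ F_s=F'_s\circ s^{\sD}(\omega,\dots,\omega)\qquad\text{for }s=e,\otimes,\btn_{T_i}.
\]
\end{defn}

Lax functors compose by the rule $(EF)_s=E(F_s)\circ E_s$, and transformations compose as usual. This defines a $2$-category $\cT\mathbf{SMLax}$.

\section{$2$-categories of algebras over an operad}\label{sec:alg}

The $G$-categories $\Fun(\sC^n,\sC)$ form the endomorphism operad $\End(\sC)$. If $\sO$ is an operad in $G$-categories, then an \emph{$\sO$-algebra} is a $G$-category $\sC$ with an operad map $\abs{\cdot}_{\sC}:\sO\to\End(\sC)$.

Let $F:\sC\to\sD$ be a $G$-functor between $\sO$-algebras. A \emph{comparison map} for an object $x\in\sO(n)$ is a natural transformation $\abs{x}_{\sD}F^n\Rightarrow F\abs{x}_{\sC}$. Comparison maps $\zeta$ for $y\in\sO(m)$ and $\xi_j$ for $x_j\in\sO(k_j)$ paste to the comparison map
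\[
\zeta*(\xi_1,\dots,\xi_m):=\zeta\circ\abs{y}_{\sD}(\xi_1,\dots,\xi_m)
\]
for $\gamma(y;x_1,\dots,x_m)$, where $\zeta$ is taken at the values of the functors $\abs{x_j}_{\sC}$.

\begin{defn}\label{defn:laxO}
A \emph{lax $\sO$-morphism} is a $G$-functor $F:\sC\to\sD$ with a comparison map $\vd_x$ for every object $x$ of $\sO$, such that
\begin{enumerate}[label=(\roman*)]
\item $F\abs{p}_{\sC}\circ\vd_x=\vd_{x'}\circ\abs{p}_{\sD}F^n$ for every morphism $p:x\to x'$ of $\sO(n)$,
\item $\vd_{g\cdot x\cdot\sigma}=g\cdot\vd_x\cdot\sigma$,
\item $\vd_{\id}=\id_F$, and
\item $\vd_{\gamma(y;x_1,\dots,x_m)}=\vd_y*(\vd_{x_1},\dots,\vd_{x_m})$.
\end{enumerate}
It is \emph{strong}, or a \emph{pseudomorphism}, if every $\vd_x$ is invertible, and \emph{strict} if every $\vd_x$ is an identity.

An \emph{$\sO$-transformation} $(F,\vd)\Rightarrow(F',\vd')$ is a $G$-natural transformation $\omega:F\Rightarrow F'$ such that, for every object $x$ of $\sO$,
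\begin{equation}\label{eq:trans}
\omega\circ\vd_x=\vd'_x\circ\abs{x}_{\sD}(\omega,\dots,\omega).
\end{equation}
\end{defn}

The composite of $(F,\vd)$ and $(E,\epsilon)$ has comparison maps $E(\vd_x)\circ\epsilon_x$. We obtain a $2$-category $\sO\Alg$.

\section{The coherence theorem}\label{sec:coh}

If $P$ is an operad in $G$-sets, let $\til P(n)$ be the category with object set $P(n)$ and a unique morphism $x\to y$ for all $x,y\in P(n)$. These form the \emph{codiscrete} operad $\til P$ in $G$-categories, and the construction is functorial in $P$.

\subsection{Symmetric monoidal categories} A \emph{word} is an expression built from variables and $e$ using $\otimes$. Let $W(n)$ be the set of words whose variables are $x_1,\dots,x_n$, each occurring once. Under substitution and permutation of variables, $W$ is the free operad on a nullary operation $e$ and a binary operation $\otimes$. We let $G$ act trivially on it.

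A \emph{formal isomorphism} between words is an expression built from identities and instances of $\alpha,\lambda,\rho,\beta$ at words, using $\otimes$, composition, and inversion. In a symmetric monoidal category $\sC$, a word $w\in W(n)$ defines a functor $w^{\sC}:\sC^n\to\sC$, and a formal isomorphism defines a natural isomorphism.

\begin{thm}[Mac Lane \cite{MacLane}; see also \cite{Kelly} and {\cite[\S XI.1]{CWM}}]\label{thm:ML}
Let $\sC$ be a symmetric monoidal category and let $v,w\in W(n)$. There is a formal isomorphism from $v$ to $w$, and all such formal isomorphisms define the same natural isomorphism $\kappa_{v,w}:v^{\sC}\Rightarrow w^{\sC}$.
\end{thm}

\begin{cor}\label{cor:kappa}
If $\sC$ is a symmetric monoidal $G$-category, then $w\mapsto w^{\sC}$ and $(v\to w)\mapsto\kappa_{v,w}$ define an operad map $\til W\to\End(\sC)$.
\end{cor}

\begin{proof}
Formal isomorphisms include identities and are closed under composition, permuting variables, substituting words into a formal isomorphism, and substituting formal isomorphisms into a word. By the interchange law, an operadic composite of $\kappa$'s is a vertical composite of substitutions of these two kinds. Uniqueness in Theorem \ref{thm:ML} therefore shows that $\kappa$ is functorial and respects $\Sigma_n$ and $\gamma$. Each $\kappa_{v,w}$ is $G$-fixed because it is built from $G$-fixed data.
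\end{proof}

\subsection{The statement for NSMCs} Let $X$ be the free operad in $G$-sets on the symmetric sequence
\[
S_{\cT}=(G\times\Sigma_0)/G\ \sqcup\ (G\times\Sigma_2)/G\ \sqcup\ \coprod_{i\in I}(G\times\Sigma_{n_i})/\Gamma_i,
\]
and define $\SM=\til X$. We call the images $e$, $\otimes$, $\btn_{T_i}\in X$ of the identity cosets the \emph{generators}. All that we shall use about $X$ is its universal property:
\begin{quote}
An operad map $X\to P$ is uniquely specified by its values on the generators. These may be any $G$-fixed elements of $P(0)$ and $P(2)$, and any $\Gamma_i$-fixed element of $P(n_i)$ for each $i\in I$.
\end{quote}
There is an operad map $W\to X$ that preserves $e$ and $\otimes$, and we use the same name for a word and its image. The \emph{basic morphisms} of $\SM$ are
\begin{gather*}
\alpha:(x_1\otimes x_2)\otimes x_3\to x_1\otimes(x_2\otimes x_3),\qquad \beta:x_1\otimes x_2\to x_2\otimes x_1,\\
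\lambda:e\otimes x_1\to x_1,\qquad\rho:x_1\otimes e\to x_1,\qquad\ups_i:\btn_{T_i}\to\btn_{n_i}.
\end{gather*}

The \emph{evaluation} $\ev$ of an $\SM$-algebra is its underlying $G$-category together with the images of the generators and the basic morphisms. The evaluation of a lax morphism $(F,\vd)$ is $F$ together with the maps $F_s=\vd_s$ for the generators $s$. On transformations, $\ev(\omega)=\omega$.

\begin{thm}\label{thm:coh}
For every set of exponents $\cT$, evaluation is an isomorphism of $2$-categories
\[
\ev:\SM\Alg\longrightarrow\cT\mathbf{SMLax}
\]
that commutes with the forgetful $2$-functors to $G$-categories. It restricts to isomorphisms between the sub-$2$-categories of strong morphisms, and between those of strict morphisms.
\end{thm}

\begin{proof}
Propositions \ref{prop:obj}, \ref{prop:fun}, and \ref{prop:trans} below show that $\ev$ is well defined and bijective on objects, on $1$-morphisms of each strength, and on $2$-morphisms. It does not change underlying categories, functors, or transformations. It preserves identities and composition because these are given by the same formulas on both sides.
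\end{proof}

\section{The proof of the coherence theorem}\label{sec:proof}

\subsection{Generators for $\SM$} A \emph{congruence} on an operad in $G$-sets is a levelwise equivalence relation that is compatible with $\gamma$ and with the actions of $G$ and $\Sigma_n$. The quotient by a congruence is again an operad in $G$-sets.

\begin{lem}\label{lem:gen}
\leavevmode
\begin{enumerate}
\item A suboperad of $X$ that contains the generators is equal to $X$.
\item A congruence on $X$ that relates the source and target of each basic morphism relates any two elements of the same arity.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the universal property gives a section of the inclusion, which is therefore onto. In (2), the elements congruent to a word form a suboperad. It contains $e$ and $\otimes$, and it contains $\btn_{T_i}$ because of $\ups_i$, so it is all of $X$. In the quotient operad, $\otimes$ is associative and commutative with unit $e$, so every word of arity $n$ is congruent to $\btn_n$.
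\end{proof}

\subsection{Bijectivity on objects} The next construction does not involve $\cT$.

\begin{const}
Let $\sC$ be a symmetric monoidal $G$-category. A \emph{framed operation} of arity $n$ is a pair $(w,u)$, where $w\in W(n)$ and $u:f\Rightarrow w^{\sC}$ is a natural isomorphism from some functor $f:\sC^n\to\sC$. No equivariance is required of $f$ or $u$.

The morphisms of $\End(\sC)$ form an operad $\mathrm{Mor}\,\End(\sC)$ in $G$-sets, and the framed operations form a suboperad $A\subset W\times\mathrm{Mor}\,\End(\sC)$. Explicitly, the unit is $(x_1,\id)$, and
\[
g\cdot(w,u)\cdot\sigma=(w\cdot\sigma,\,g\cdot u\cdot\sigma),\qquad
\gamma\big((w,u);(w_j,u_j)\big)=\big(\gamma(w;w_j),\gamma(u;u_j)\big),
\]
where a subscript $j$ stands for a list. For $a=(w,u)$ and $b=(w',u')$ in $A(n)$, let $\theta(a)$ be the source of $u$, and put
\[
\theta(a,b)=(u')^{-1}\circ\kappa_{w,w'}\circ u:\theta(a)\Rightarrow\theta(b).
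\]
Write $a\sim b$ if $\theta(a,b)$ is an identity, that is, if $u'=\kappa_{w,w'}\circ u$.
\end{const}

\begin{lem}\label{lem:framed}
The relation $\sim$ is a congruence on $A$. If $K=A/{\sim}$, then $\theta$ induces an operad map $\til K\to\End(\sC)$.
\end{lem}

\begin{proof}
We first show that $\theta:\til A\to\End(\sC)$ is an operad map. It is one on objects, and Corollary \ref{cor:kappa} gives $\theta(a,a)=\id$ and $\theta(b,c)\circ\theta(a,b)=\theta(a,c)$. The structure maps of $\End(\sC)$ are functors, so they can be applied separately to the three factors of $\theta(a,b)$. By Corollary \ref{cor:kappa} again,
\begin{align*}
\gamma\big(\theta(a,b);\theta(a_j,b_j)\big)
&=\gamma(u';u'_j)^{-1}\circ\gamma(\kappa_{w,w'};\kappa_{w_j,w'_j})\circ\gamma(u;u_j)\\
&=\theta\big(\gamma(a;a_j),\gamma(b;b_j)\big),\\
g\cdot\theta(a,b)\cdot\sigma
&=(g\cdot u'\cdot\sigma)^{-1}\circ\kappa_{w\cdot\sigma,w'\cdot\sigma}\circ(g\cdot u\cdot\sigma)\\
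&=\theta(g\cdot a\cdot\sigma,\,g\cdot b\cdot\sigma).
\end{align*}

Identity morphisms are closed under composition, inversion, $\gamma$, and the group actions, so $\sim$ is a congruence. If $a\sim a'$ and $b\sim b'$, then
\[
\theta(a',b')=\theta(b,b')\circ\theta(a,b)\circ\theta(a',a)=\theta(a,b).
\]
Hence $\theta$ descends to $\til K$.
\end{proof}

We write $[w,u]\in K$ for the class of $(w,u)$.

\begin{prop}\label{prop:obj}
Evaluation is a bijection from the $\SM$-algebra structures on a $G$-category $\sC$ to the $\cT$-NSMC structures on $\sC$.
\end{prop}

\begin{proof}
\emph{Evaluation gives a NSMC.} Every morphism of $\SM$ is invertible, and is $G$-fixed if its endpoints are. The evaluated data thus have the required invertibility and equivariance. The symmetric monoidal axioms are images of diagrams in $\SM$, where all diagrams commute. Formal isomorphisms can be formed in $\SM$, so $\abs{v\to w}=\kappa_{v,w}$ for words $v$ and $w$. Since $h\cdot\btn_{T_i}=\btn_{T_i}\cdot\sigma_i(h)$ in $X$, both sides of \eqref{eq:twist} are the image of the unique morphism $h\cdot\btn_{T_i}\to\btn_{n_i}$.

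\emph{Surjectivity.} Let $\sC$ be a $\cT$-NSMC. For $h\in H_i$, we have
\[
h\cdot(\btn_{n_i},\ups_i)=(\btn_{n_i},\,h\cdot\ups_i)
\quad\text{and}\quad
(\btn_{n_i},\ups_i)\cdot\sigma_i(h)=(\btn_{n_i}\cdot\sigma_i(h),\,\ups_i\cdot\sigma_i(h)).
\]
Equation \eqref{eq:twist} says exactly that these two framed operations are equivalent. Thus $[\btn_{n_i},\ups_i]\in K(n_i)$ is $\Gamma_i$-fixed. The elements $[e,\id]$ and $[\otimes,\id]$ are $G$-fixed, so there is an operad map $\varphi:X\to K$ with
\[
\varphi(e)=[e,\id],\qquad\varphi(\otimes)=[\otimes,\id],\qquad\varphi(\btn_{T_i})=[\btn_{n_i},\ups_i].
\]
Let $\abs{\cdot}$ be the composite operad map
\[
\SM=\til X\xrightarrow{\ \til\varphi\ }\til K\xrightarrow{\ \theta\ }\End(\sC).
\]
It sends the generators to the given operations on $\sC$. We have $\varphi(w)=[w,\id]$ for all words $w$, because both sides are operad maps $W\to K$ that agree on $e$ and $\otimes$. Hence $\abs{v\to w}=\kappa_{v,w}$ for words, which recovers $\alpha,\lambda,\rho,\beta$. Finally,
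\[
\abs{\btn_{T_i}\to\btn_{n_i}}=\theta\big([\btn_{n_i},\ups_i],[\btn_{n_i},\id]\big)=\ups_i.
\]

\emph{Injectivity.} Two actions with the same evaluation agree on objects because $X$ is free. The pairs $(x,y)$ for which they agree on $x\to y$ form a congruence, so Lemma \ref{lem:gen}(2) shows that they agree on all morphisms.
\end{proof}

\subsection{Bijectivity on morphisms} Fix $\SM$-algebras $\sC$ and $\sD$.

\begin{prop}\label{prop:fun}
For every $G$-functor $F:\sC\to\sD$, evaluation is a bijection from the lax $\SM$-morphism structures on $F$ to the lax $\cT$-normed structures on $F$. It preserves and reflects the properties of being strong and of being strict.
\end{prop}

\begin{proof}
Let $L(n)$ be the set of pairs $(x,\xi)$, where $x\in X(n)$ and $\xi$ is a comparison map for $x$. Give $L$ the coordinatewise group actions, the unit $(\id,\id_F)$, and the composition given by $\gamma$ and $*$. Pasting is unital, is associative because each $\abs{y}_{\sD}$ is a functor, and commutes with conjugation and with permuting variables. Thus $L$ is an operad in $G$-sets, and the projection $L\to X$ is an operad map.

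A family $\vd$ satisfies conditions (ii)--(iv) of Definition \ref{defn:laxO} if and only if $x\mapsto(x,\vd_x)$ is an operad map $X\to L$. By the universal property of $X$, such families correspond bijectively to choices of $G$-fixed comparison maps $F_e,F_\otimes$ and $\Gamma_i$-fixed comparison maps $F_{\btn_{T_i}}$. It remains to show that $\vd$ satisfies (i) if and only if these maps satisfy \eqref{eq:lax}.

Write $x\approx x'$ if (i) holds for the morphism $x\to x'$. This is an equivalence relation, since commutative squares can be stacked and $\abs{x\to x'}$ is invertible. It respects the group actions by (ii). To see that it respects $\gamma$, suppose that (i) holds for $p:y\to y'$ and for each $q_j:x_j\to x'_j$. Omitting the bars $\abs{\cdot}$, condition (iv) writes the square for $\gamma(p;q_j)$ at objects $c_j\in\sC^{k_j}$ as
\[
\begin{tikzcd}[column sep=large]
y(x_j(Fc_j))\arrow[r,"y(\vd_{x_j})"]\arrow[d,"p(q_j)"'] &
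y(Fx_j(c_j))\arrow[r,"\vd_y"]\arrow[d,"p(Fq_j)"] &
Fy(x_j(c_j))\arrow[d,"F(p(q_j))"]\\
y'(x'_j(Fc_j))\arrow[r,"y'(\vd_{x'_j})"'] &
y'(Fx'_j(c_j))\arrow[r,"\vd_{y'}"'] &
Fy'(x'_j(c_j)).
\end{tikzcd}
\]
The left square commutes by (i) for the $q_j$ and the naturality of $\abs{p}_{\sD}$. The right square commutes by (i) for $p$ and the naturality of $\vd_y$. Thus $\approx$ is a congruence. By Lemma \ref{lem:gen}(2), condition (i) holds if and only if it holds for $\alpha$, $\lambda$, $\rho$, $\beta$, and the $\ups_i$. When $\vd$ is expanded using (ii)--(iv), these cases are the five lines of \eqref{eq:lax}, in order.

Lastly, the $x\in X$ for which $\vd_x$ is invertible form a suboperad by (ii)--(iv), as do those for which $\vd_x$ is an identity. By Lemma \ref{lem:gen}(1), either property holds for all $x$ if and only if it holds for the generators.
\end{proof}

\begin{prop}\label{prop:trans}
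Let $(F,\vd),(F',\vd'):\sC\to\sD$ be lax $\SM$-morphisms. A $G$-natural transformation $\omega:F\Rightarrow F'$ is an $\SM$-transformation if and only if it is a $\cT$-transformation between their evaluations.
\end{prop}

\begin{proof}
The set of $x\in X$ that satisfy \eqref{eq:trans} contains the unit by (iii). It is stable under the group actions by (ii), since $\omega$ is $G$-fixed. If it contains $y$ and each $x_j$, then (iv) gives
\begin{align*}
\omega\circ\vd_{\gamma(y;x_j)}
&=\vd'_y\circ\abs{y}_{\sD}(\omega\circ\vd_{x_j})\\
&=\vd'_y\circ\abs{y}_{\sD}\big(\vd'_{x_j}\circ\abs{x_j}_{\sD}(\omega,\dots,\omega)\big)\\
&=\vd'_{\gamma(y;x_j)}\circ\abs{\gamma(y;x_j)}_{\sD}(\omega,\dots,\omega).
\end{align*}
This set is therefore a suboperad. By Lemma \ref{lem:gen}(1), it is all of $X$ if and only if it contains the generators, which is the definition of a $\cT$-transformation.
\end{proof}

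\end{document}
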